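# Exact Anti-Resonant Solitary Waves in the 2-Periodic Fermi-Pasta-Ulam-Tsingou Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formal asymptotics and computations predict that the oscillatory tail of a travelling wave in a diatomic FPUT lattice vanishes at special mass ratios. We prove that this occurs at high speed for every sufficiently steep spring force. This includes the Toda, Morse and Lennard-Jones forces, and $r+r^2+\nu r^k$ with $\nu>0$ and $k$ large. For each $K\ge2$ and each large speed, there is an exact, exponentially localized solitary wave at a mass ratio close to $\sec(\pi/(2K+1))-1$. The first of these values is $\sqrt5-2$, so the mass ratio need not be small. For hard-core and Toda forces we determine how the mass ratio depends on the speed, and deduce that whole intervals of mass ratios carry solitary waves. We also show that other mass ratios support no narrow fast waves.

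**AMS Subject Classifications:** 34K10, 37K40, 37K60, 70F35

## 1 Introduction

This study concerns solitary waves in the diatomic Fermi-Pasta-Ulam-Tsingou (FPUT) lattice

$$m_j\ddot x_j=F(r_j)-F(r_{j-1}),\qquad r_j=x_{j+1}-x_j,\tag{1.1}$$

where $m_j=1$ for odd $j$ and $m_j=\mu=\delta^2<1$ for even $j$. A supersonic pulse in this lattice resonates with an optical mode, and so typically carries a non-decaying ripple. A travelling wave with a very small ripple is called a nanopteron.

The ripple has been predicted to vanish at special mass ratios, called anti-resonances, in granular chains [13] and in the diatomic Toda lattice [16, 19]. Lustri [15] made the same prediction for $F(r)=r+r^2$. His formal exponential asymptotic analysis, for small mass ratio and small amplitude, gives an orthogonality condition with solutions $\delta\propto1/(2K+1)$. Faver & Hupkes [5] subsequently computed several branches of such solitary waves.

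Rigorous studies have constructed waves with ripples in the long-wave [2, 6, 7], small-mass [11] and equal-mass [4] limits. None of them shows that the ripple is ever absent. Anti-resonant waves have been proven to exist in mass-in-mass lattices [3, 14], where the resonator is linear and can be eliminated. We know of no published proof that (1.1) has a solitary wave when the masses differ.

We give such a proof for fast waves and steep forces. The anti-resonances lie close to

$$\mu_K=\sec\theta_K-1,\qquad\theta_K=\frac{\pi}{2K+1},\qquad K=2,3,\ldots,\tag{1.2}$$

whatever the form of the force. The first values are $\mu_2=\sqrt5-2$, $\mu_3\approx0.110$ and $\mu_4\approx0.064$. Since $\sqrt{\mu_K}\sim\pi/(\sqrt2(2K+1))$ for large $K$, they follow the same odd-integer law as in [15]. Our hypothesis allows an arbitrarily small multiple of a high power to be added to $r+r^2$. It does not cover the purely quadratic force, or speeds near the speed of sound.

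Two earlier ideas are used. Fast waves in monoatomic lattices are known to approach a sequence of hard collisions [8, 9, 10, 18]. Three colliding particles form a billiard in a wedge [17], and Holovatch *et al.* [12] found that an impulse crosses an equally spaced chain of alternating hard points without loss at the mass ratios (1.2). The leading-order wave in Section 3 is their collision sequence. Our contribution is to show that it gives rise to exact solitary waves for smooth forces, and to find the resulting anti-resonance laws.

Section 2 states the results. Section 3 describes the leading-order wave, and Section 4 constructs the exact one. Section 5 derives an exact orthogonality condition and its consequences. Section 6 concludes, and Appendix A contains the estimate for a single collision.

### 1.1 Collision Asymptotics

In the leading-order wave, one heavy particle carries all of the energy and strikes its light neighbour. The light particle then makes $2K$ collisions in total with the heavy particles on either side. Afterwards the next heavy particle carries all of the energy, and the other two are at rest.

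We divide the travelling wave equation into a collision window and a tail. In the window it is a weakly forced ordinary differential equation. In the tail it can be integrated from infinity. Matching the two and imposing a reflection symmetry gives three scalar conditions, which are nondegenerate at leading order. Away from the anti-resonances the leading-order motion leaves behind a finite fraction of its energy, so no exponentially small quantity has to be computed.

## 2 Diatomic FPUT Equation

Let $V(r)=\int_0^rF$. We take positive $r$ to be the direction in which the springs stiffen, so compression waves are obtained by replacing $x_j$ with $-x_j$.

Let $0<\eta<1/2$. We call $F$ **$\eta$-steep at amplitude $R$** if it is Lipschitz on $[-R/2,R]$ and nondecreasing on $[0,R]$, if $V(R)>0$, and if

$$|F(r)|\le\eta c^2|r|\quad\text{for }-R/2\le r\le(1-\eta)R,\qquad\text{where }c=\sqrt{V(R)}/R.\tag{2.1}$$

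The number $c$ will be the wave speed. There are three main classes of examples.

- **Superpolynomial forces.** Here $F\in C^1(\mathbb R)$ vanishes at $0$, is nondecreasing for $r\ge0$, is polynomially bounded for $r\le0$, and satisfies $rF'/F\to\infty$ as $r\to\infty$. Then $F(r)/r$ is eventually increasing, $c$ outgrows every power of $R$, and $V(R)\ge\frac12\eta RF((1-\frac\eta2)R)\gg RF((1-\eta)R)$. Hence (2.1) holds for any $\eta$ once $R$ is large. Examples are the Toda force $\frac12(e^{2r}-1)=r+r^2+O(r^3)$ and the Morse force $e^{2r}-e^r$.
- **Hard-core forces.** Here $F\in C^1([-\frac12,1))$ vanishes at $0$, is positive and nondecreasing on $(0,1)$, and $V(r)\to\infty$ as $r\to1$. Then (2.1) holds for any $\eta$ once $R$ is close to $1$. An example is the Lennard-Jones potential $V=((1-r)^{-6}-1)^2$.
- **Polynomial forces** $r+r^2+\nu r^k$, with $\nu>0$ and $k\ge3$. As $R\to\infty$, $F(Rr)/(c^2Rr)\to(k+1)r^{k-1}$ uniformly on $[-\frac12,1]$. Hence (2.1) holds for large $R$ if $(k+1)(1-\eta)^{k-1}<\eta$.

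In each class $c$ is continuous in $R$ and tends to infinity, so every large speed occurs. We seek waves of the form

$$r_{2l-1}(t)=R\,\alpha(ct-2l),\qquad r_{2l}(t)=R\,\beta(ct-2l).\tag{2.2}$$

**Theorem 1.** *For each $K\ge2$ there are constants $\eta_K,C_K>0$ with the following property. If $\eta\le\eta_K$ and $F$ is $\eta$-steep at amplitude $R$, then there is a mass ratio $\mu$ with $|\mu-\mu_K|\le C_K\eta$ for which (1.1) has a solitary wave (2.2). The profiles are $C^2$ and satisfy*

$$\beta(t)=\alpha(-t),\qquad-\tfrac12<\alpha<1,\qquad|\alpha(t)|\le e^{3-|t|},\qquad|\alpha-\alpha_K|\le C_K\eta,$$

*where $\alpha_K$ is the piecewise linear profile of Section 3.2.*

**Theorem 2.** *As $c\to\infty$, the waves constructed for Theorem 1 satisfy the following laws.*

*(a) For a hard-core force, $\mu=\mu_K+(A_K+o(1))c^{-2}$, where $A_K>0$ is given by (5.4). In particular,*

$$A_2=2\Big(1-\frac1{\sqrt5}\Big)\Big[V\Big(\frac{\sqrt5-1}2\Big)+V\Big(\frac{3-\sqrt5}2\Big)\Big].$$

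*(b) For the Toda force, $\mu-\mu_K=c^{-4\mu_K/(1+\mu_K)+o(1)}$.*

*In both cases there is $\mu_K^+>\mu_K$ such that every mass ratio in $(\mu_K,\mu_K^+)$ carries a solitary wave.*

**Theorem 3.** *Let $0<L<1$, and let $I\subset(0,1)$ be a compact set containing no $\mu_K$. Let $\mu\in I$, and let $F$ be $\eta$-steep at amplitude $R$, with $\eta$ small enough in terms of $L$ and $I$. Then there is no nonzero wave (2.2), symmetric or not, with $-\frac12\le\alpha,\beta\le1$, with $\alpha,\beta=O(e^{-|t|})$, and with $\max(\alpha,\beta)<1-\eta$ for $|t|\ge L$.*

The last condition means that only one light particle takes part in collisions at any time. The waves of Theorem 1 satisfy it for any $L>\cos\theta_K$ when $\eta$ is small.

From now on $t$ denotes the argument of the profiles. Define

$$f(r)=\frac{F(Rr)}{c^2R},\qquad W(r)=\int_0^rf,\qquad\cos\theta=\frac1{1+\mu},\qquad\kappa=1+\frac1\mu=\frac1{1-\cos\theta}.$$

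Then $W(1)=1$, and $|f(r)|\le\eta|r|$ on $[-\frac12,1-\eta]$. We call $[1-\eta,1]$ the *layer*, and extend $f$ by constants outside $[-\frac12,1]$.

It is convenient to number the springs by the collisions in which they take part. We write

$$(q_j,n_j)=\big(\alpha,\,f(\beta(t+2))\big)\ \text{ for odd }j,\qquad(q_j,n_j)=\big(\beta,\,f(\alpha(t-2))\big)\ \text{ for even }j.$$

Substituting (2.2) into (1.1) gives the pair of equations

$$q_j''=-\kappa f(q_j)+\kappa\cos\theta\,f(q_{j+1})+n_j.\tag{2.3}$$

This system is invariant under $(\alpha,\beta)(t)\mapsto(\beta,\alpha)(-t)$. It implies

$$(q_{j+1}+\cos\theta\,q_j)''=-\kappa\sin^2\theta\,f(q_{j+1})+n_{j+1}+\cos\theta\,n_j,\tag{2.4}$$

in which $f(q_j)$ does not appear.

## 3 Leading-Order Behaviour

### 3.1 Hard collisions

We define the *hard motion* as follows. Both strains move linearly until some $q_j$ reaches $1$. At that moment $q_j'$ changes sign, while $(q_{j+1}+\cos\theta\,q_j)'$ is unchanged, as suggested by (2.4).

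Take the data $\alpha=p<1$, $\alpha'=v>0$ and $\beta=\beta'=0$ at $t=-1$, and write $y=(\theta,p,v)$. Set

$$s_j=\frac{\sin j\theta}{\sin\theta},\qquad\ell_j(t)=s_j\big(1-p-v(t+1)\big)+s_{j-1}.$$

Between collisions $j$ and $j+1$, the hard motion is

$$q_j=1+\ell_j,\qquad q_{j+1}=1-\ell_{j+1}.\tag{3.1}$$

This matches the data for $j=0$, and the collision rule is the recurrence $\ell_{j+1}+\ell_{j-1}=2\cos\theta\,\ell_j$.

Collision $j$ occurs if and only if $s_1,\ldots,s_j>0$. It takes place at the zero of $\ell_j$, with impact speed $vs_j$. Since $s_{j-1}^2-s_js_{j-2}=1$, the other spring then has strain

$$\rho_j=1-1/s_j<1.$$

### 3.2 The leading-order wave

Let $y_K=(\theta_K,\cos\theta_K,1)$. For these data $\ell_j=-s_jt-\cos j\theta$, and there are $2K$ collisions, at the times

$$t_j=-\sin\theta\cot j\theta=-t_{2K+1-j}.$$

In particular $t_1=-\cos\theta$ and $t_K<0<t_{K+1}$. On $[-1,1]$ the strains lie in $[0,1]$ and satisfy $\beta(t)=\alpha(-t)$. Also $\alpha=0$ after $t_{2K}$.

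We let $\alpha_K$ equal this $\alpha$ for $t\ge-1$. For $t\le-1$ it is driven by the impulses $2s_j/\kappa$ from the preceding cell:

$$\alpha_K(t)=\frac2\kappa\sum_{j=2,4,\ldots,2K}s_j\,(t+2-t_j)_+.\tag{3.2}$$

For these $j$ we have $\sum s_j=\kappa/2$ and $\sum\cos j\theta=-\frac12$. Hence the two definitions join smoothly, and $\alpha_K(t)=t+1+\cos\theta$ on $[\cos\theta-2,t_1]$.

For $y$ near $y_K$, put $\tau=\tan(\theta/2)$ and define

$$\begin{aligned}G_1^0&=v(s_{K+1}-s_K)=v\,\frac{\cos(K+\frac12)\theta}{\cos(\theta/2)},\\G_2^0&=(s_K+s_{K+1})(1-p-v)+s_{K-1}+s_K,\\G_3^0&=v-p-\tau^2(v+p).\end{aligned}$$

By (3.1), $G_1^0$ and $G_2^0$ are the values of $(\alpha+\beta)'(0)$ and $(q_K-q_{K+1})(0)$ in the hard motion. The third function will arise from matching with the tail.

All three vanish at $y_K$. In the variables $(\theta,v+p,v-p)$ their Jacobian at $y_K$ is triangular, with diagonal entries $-(K+\frac12)/\cos(\theta/2)$, $-(s_K+s_{K+1})$ and $1$. Thus $G^0$ is a diffeomorphism near $y_K$.

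## 4 Remainder Calculations

### 4.1 Comparison with the hard motion

In this subsection $n_1$ and $n_2$ are prescribed continuous functions of size $O(\eta)$, so (2.3) is an ordinary differential equation. The implied constants do not depend on $f$. The first lemma is proven in Appendix A.

**Lemma 1.** *Let $\theta$ lie in a compact subset of $(0,\pi/3)$. Suppose that $q_j$ enters the layer with speed $u$, in a compact subset of $(0,\infty)$, while $q_{j+1}'$ is bounded and $q_{j+1}$ is bounded away from $1$ from below. Suppose also that $u^2\le\kappa$, or that $q_j$ is known not to exceed $1$. Then, for small $\eta$:*

*(i) $q_j$ leaves the layer after a time $O(\eta)$, with velocity $-u+O(\eta)$;*

*(ii) during this visit $q_{j+1}$ and $(q_{j+1}+\cos\theta\,q_j)'$ change by $O(\eta)$, $q_j'$ has exactly one zero, and $\int f(q_j)\,dt=2u/\kappa+O(\eta)$;*

*(iii) throughout the visit $U_j:=(q_j'^2+2\kappa W(q_j))^{1/2}=u+O(\eta)$, and $q_j<1$ if $u^2\le\kappa$.*

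**Lemma 2.** *Fix $y^*$ with $0<\theta<\pi/3$, $p<1$ and $v>0$. Let $b>-1$ not be a collision time of its hard motion. For $y$ near $y^*$, consider a solution on $[-1,b]$ with $\alpha=p$, $\alpha'=v$ and $\beta,\beta'=O(\eta)$ at $t=-1$. Suppose that $(vs_j)^2<\kappa$ at $y^*$ for all collisions before $b$, or that the strains are known not to exceed $1$.*

*Then, for small $\eta$, the solution visits the layer once for each hard collision, within $O(\eta)$ of the collision time. The strains differ from the hard motion with data $y$ by $O(\eta)$. So do their derivatives, outside $O(\eta)$-neighbourhoods of the collision times.*

*Proof.* We use induction over the finitely many collisions. While both strains are below the layer, their accelerations are $O(\eta)$. Hence $q_j$ reaches the layer within $O(\eta)$ of the $j$th collision time, with speed $vs_j+O(\eta)$, while $q_{j+1}=\rho_j+O(\eta)$. By Lemma 1, after a further time $O(\eta)$ the state agrees to $O(\eta)$ with the hard motion just after that collision. The departing spring has a speed bounded away from zero, so it cannot return before the other spring collides. ∎

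At $y_K$ we have $s_j^2\le1/\sin^2\theta=\kappa/(1+\cos\theta)<\kappa$. Lemma 2 therefore applies with $y^*=y_K$ and $b=0$.

### 4.2 Proof of Theorem 1

Fix a small closed ball $Y$ around $y_K$. In what follows, the constants depend only on $K$ and $Y$, and $\eta$ is small in terms of them.

The unknowns are $y\in Y$ and the tail forces $\phi=(\phi_1,\phi_2)$, which will equal $(f(\alpha),f(\beta))$ for $t\le-1$. We take $\phi$ in

$$\mathcal B_\eta=\{\phi\in C((-\infty,-1];\mathbb R^2):\ |\phi_i(t)|\le\eta e^{t+3}\}.$$

This set is closed, bounded and convex in the supremum norm. Given $(y,\phi)$, we make three definitions.

1. For $t\le-1$, obtain $\beta$ by integrating $\beta''=-\kappa\phi_2+\kappa\cos\theta\,\phi_1+\phi_1(t-2)$ twice from $-\infty$. Then $\beta,\beta'=O(\eta e^t)$.
2. On $[-1,0]$, solve (2.3) with $n_1=\phi_1(-2-t)$ and $n_2=\phi_1(t-2)$. The data are $\alpha(-1)=p$, $\alpha'(-1)=v$, and the values of $\beta,\beta'$ from step 1. By Lemmas 1 and 2, the strains remain in $(-\frac12,1)$.
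3. Let $\Phi(t)$ equal $\phi_2(t)$ for $t\le-1$, $f(\beta(t))$ on $(-1,0]$, and $f(\alpha(-t))$ on $(0,1]$. For $t\le-1$, obtain $\tilde\alpha$ by integrating $\tilde\alpha''=-\kappa\phi_1+\kappa\cos\theta\,\phi_2+\Phi(t+2)$ twice from $-\infty$.

Step 3 gives

$$\tilde\alpha(t)=\int_{-1}^1(t+2-s)_+\,\Phi(s)\,ds+O(\eta e^t).\tag{4.1}$$

**Matching at $t=-1$.** Put $S=\alpha+\beta$ and $D=\alpha-\beta$. On $[-1,0]$,

$$S''=-f(\alpha)-f(\beta)+n_1+n_2,\qquad D''=-\tau^{-2}\big(f(\alpha)-f(\beta)\big)+n_1-n_2.\tag{4.2}$$

Since $\kappa(1-\cos\theta)=1$, steps 1 and 3 give

$$\tilde\alpha'(-1)+\beta'(-1)=\int_{-1}^1\Phi-\int_{-3}^{-1}\phi_1.$$

By (4.2), $S'(0)-v-\beta'(-1)$ is the negative of this quantity. We obtain the exact identity

$$\tilde\alpha'(-1)=v-S'(0).\tag{4.3}$$

Next, (4.1) gives

$$\tilde\alpha(-1)=\int_{-1}^0\big[f(\alpha)+f(\beta)+s\,(f(\alpha)-f(\beta))\big]\,ds+O(\eta).$$

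Using (4.2) and integrating $sD''$ by parts, we find

$$\tilde\alpha(-1)=v-S'(0)+\tau^2\big(D(0)-v-p\big)+O(\eta).\tag{4.4}$$

Define

$$G_1=S'(0),\qquad G_2=(q_K-q_{K+1})(0)=\pm D(0),\qquad G_3=\tilde\alpha(-1)-p+S'(0)-\tau^2D(0).$$

Lemma 2 and (4.4) show that $G(y,\phi)=G^0(y)+O(\eta)$, uniformly on $Y\times\mathcal B_\eta$.

**The fixed point.** Consider the map

$$\mathcal T(y,\phi)=\Big((G^0)^{-1}\big(G^0(y)-G(y,\phi)\big),\ \big(f(\tilde\alpha),f(\beta)\big)\Big),$$

with $\beta$ restricted to $t\le-1$. Its first component is $y_K+O(\eta)$, which lies in $Y$.

By (4.4), $\tilde\alpha(-1)$ is within $O(\eta)$ of a continuous function of $y$ that equals $\cos\theta_K$ at $y_K$. Since $\Phi\ge-\eta$ on $[-1,1]$, (4.1) gives $-O(\eta)\le\tilde\alpha(t)\le\tilde\alpha(-1)+O(\eta)$. For small $Y$ and $\eta$ it follows that

$$-\tfrac12<\tilde\alpha,\beta\le\tfrac12(1+\cos\theta_K)<1-\eta,\qquad|\tilde\alpha|,|\beta|\le e^{t+3}\qquad(t\le-1).\tag{4.5}$$

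The last bound uses the fact that the integral in (4.1) vanishes for $t\le-3$. Therefore $\mathcal T$ maps $Y\times\mathcal B_\eta$ into itself.

The map is continuous, by dominated convergence and continuous dependence in step 2. The functions $\tilde\alpha$ and $\beta$ are uniformly Lipschitz and decay uniformly, so its image is relatively compact. Schauder's theorem gives a fixed point, at which $G=0$ and $y=y_K+O(\eta)$.

**The solitary wave.** From $G=0$ and (4.3),

$$\tilde\alpha(-1)=p,\qquad\tilde\alpha'(-1)=v,\qquad\alpha(0)=\beta(0),\qquad\alpha'(0)=-\beta'(0).$$

Set $\alpha=\tilde\alpha$ for $t\le-1$, and $(\alpha,\beta)(t)=(\beta,\alpha)(-t)$ for $t>0$. These functions are $C^1$. They satisfy (2.3) for $t<0$ by construction, and for $t>0$ by symmetry. Hence they are $C^2$ solutions on $\mathbb R$, and they decay by (4.5).

The bound $\alpha-\alpha_K=O(\eta)$ follows from Lemma 2 on $[-1,1]$ and from step 1 for $t\ge1$. For $t\le-1$ it follows by inserting the impulses from Lemma 1(ii) into (4.1) and comparing with (3.2).

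Finally, we recover $x_j$ by integrating (1.1) twice from $-\infty$. Then $x_{j+1}-x_j=r_j$, since both sides have the same second derivative and vanish at $-\infty$. All the forces $F(r_j)$ have the same time integral, so every particle returns to rest. ∎

The map $\mathcal T$ does not itself involve $\eta$. By (4.5), a fixed point in $Y\times\mathcal B_{\eta_K}$ lies in $Y\times\mathcal B_\eta$ whenever $\eta\le\eta_K$ and $F$ is $\eta$-steep. The estimates below therefore hold uniformly over all such fixed points.

## 5 Orthogonality Condition

### 5.1 An exact identity

Consider a wave from Section 4.2. For $1\le j\le K$, let $T_j=t_j+O(\eta)$ be the zero of $q_j'$ during collision $j$. Put $T_0=-\infty$ and $T_{K+1}=-T_K$. For $t\le0$, define

$$\Lambda=s_{j+1}q_j'+s_jq_{j+1}'\qquad\text{on }(T_j,T_{j+1}).$$

This function is continuous, because $q_j'(T_j)=0$ and $q_{j-1}=q_{j+1}$. It vanishes at $-\infty$, and (2.3) gives

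$$\Lambda'=-\kappa\cos j\theta\,f(q_j)+\kappa\cos(j+1)\theta\,f(q_{j+1})+s_{j+1}n_j+s_jn_{j+1}.$$

Let $N$ be the integral of the last two terms over $t<0$. Since $s_0=0$, $n_1$ contributes to $N$ only for $t>T_1$. Set

$$J_j=\int_{T_{j-1}}^{T_j}f(q_j)\,dt-\int_{T_j}^{T_{j+1}}f(q_j)\,dt,\qquad M=\kappa\sum_{j=1}^K\cos j\theta\,J_j-\kappa\int_{-\infty}^{T_1}f(\beta)\,dt+N.$$

Integrating $\Lambda'$ and using $q_K(t)=q_{K+1}(-t)$, we obtain

$$\cos\big((K+\tfrac12)\theta\big)\left[\frac{q_K'(0)}{\cos(\theta/2)}-2\kappa\cos\frac\theta2\int_{T_K}^0f(q_{K+1})\,dt\right]=M.\tag{5.1}$$

This is the orthogonality condition. For hard collisions it reduces to $\cos(K+\frac12)\theta=0$. The bracket equals $-1/\sin\theta_K+O(\eta)$, and $\mu=\sec\theta-1$, so

$$\mu-\mu_K=\frac{2\tan^2\theta_K}{2K+1}\,(1+O(\eta))\,M.\tag{5.2}$$

Each $J_j$ is a small difference of two impulses of order one. To extract it, set

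$$h_j=\kappa\cos\theta\,f(q_{j+1})+n_j,\qquad\chi_j=1-|q_j'|/U_j.$$

Then $U_jU_j'=q_j'h_j$ and $|q_j'|'=\operatorname{sgn}(q_j')(h_j-\kappa f(q_j))$. Hence

$$\kappa\int_{a_j}^{b_j}\operatorname{sgn}(q_j')f(q_j)\,dt=\left[\frac{2\kappa W(q_j)}{U_j+|q_j'|}\right]_{a_j}^{b_j}+\int_{a_j}^{b_j}\operatorname{sgn}(q_j')\,h_j\chi_j\,dt.\tag{5.3}$$

We fix a small $\gamma>0$ and take $b_j=t_{j+1}-\gamma$. We take $a_j=t_{j-1}+\gamma$ for $j\ge2$, and $a_1=-1$ or $-2$.

On these intervals, for small $\eta$, $q_j$ is positive, $q_j'$ changes sign only at $T_j$, and $U_j$ is bounded away from zero. This follows from Lemmas 1 and 2. On $[-2,-1]$ we also use $\alpha'\ge2s_2/\kappa-O(\eta)$, which holds because $t_2<0$. Consequently

$$0\le\chi_j\le\min\{1,CW(q_j)\},$$

and the left side of (5.3) is $\kappa J_j$ apart from two omitted end pieces.

### 5.2 Hard-core forces

As $R\to1$ we may let $\eta\to0$. Moreover $c^2f\to F$ and $c^2W\to V$, locally uniformly on $[-\frac12,1)$. By (4.5), dominated convergence applies to integrals over the tail.

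Take $a_1=-1$. On $[a_j,b_j]$ the function $c^2h_j$ is bounded, and $\chi_j\to0$ except at $t_j$. The last term of (5.3) is therefore $o(c^{-2})$. The omitted pieces near $t_{j\pm1}$ are $O(\gamma c^{-2})$. Letting $c\to\infty$ and then $\gamma\to0$, we find

$$c^2J_j\to\frac{V(\rho_{j+1})-V(\rho_{j-1})}{s_j}\quad(j\ge2),\qquad c^2J_1\to V(\rho_2)+\int_{-\infty}^{-1}F(\alpha_K)(1-\alpha_K')\,dt.$$

For $J_1$ we used $V(\alpha_K(-1))=\int_{-\infty}^{-1}F(\alpha_K)\alpha_K'\,dt$.

Since $\beta\to0$ on $(-\infty,T_1]$, the integral of $f(\beta)$ in $M$ is $o(c^{-2})$. Also

$$c^2N\to N_0=\int_{t_1}^0\lambda_1F(\alpha_K(-2-t))\,dt+\int_{-\infty}^0\lambda_2F(\alpha_K(t-2))\,dt.$$

Here $\lambda_1,\lambda_2\ge0$ are the coefficients of $\alpha'$ and $\beta'$ in $\Lambda$, evaluated with $\theta=\theta_K$ and $T_j=t_j$. Setting $\rho_0=0$ and $\theta=\theta_K$, (5.2) gives Theorem 2(a) with

$$A_K=\frac{2\tan^2\theta}{2K+1}\left[\kappa\cos\theta\int_{-\infty}^{-1}F(\alpha_K)(1-\alpha_K')\,dt+\kappa\sum_{j=1}^K\frac{\cos j\theta}{s_j}\big(V(\rho_{j+1})-V(\rho_{j-1})\big)+N_0\right].\tag{5.4}$$

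Every term is nonnegative, because $\alpha_K'\le1$ on the tail, and $\cos j\theta>0$ and $\rho_{j+1}\ge\rho_{j-1}$ for $j\le K$. The term with $j=1$ is positive, so $A_K>0$.

For $K=2$, let $g=(1+\sqrt5)/2$. Then $\cos\theta=g/2$, $\kappa=2g^2$, $s_2=s_3=g$ and $\rho_2=\rho_3=g^{-2}$. On $[t_2-2,t_4-2]$, $\alpha_2$ rises from $0$ to $g^{-1}$ with slope $g^{-1}$. The three terms in the bracket are $g^2V(g^{-1})$, $2g^2V(g^{-2})$ and $g^2V(g^{-1})$. Since $\tan^2\theta=5-2\sqrt5$, this gives the stated value of $A_2$.

### 5.3 The Toda force

For the Toda force $e^{2R}=c^{2+o(1)}$, and again $\eta\to0$. Uniformly on $[-\frac12,1]$,

$$|f(r)|,\,|W(r)|\le|r|\,c^{-2(1-r_+)+o(1)},\qquad f(r)\ge-c^{-2}.$$

Moreover $f(r)=c^{-2(1-r)+o(1)}$ when $r$ is positive and bounded away from zero.

Let $d=2-2\cos\theta_K=2\mu_K/(1+\mu_K)$. Then $d<1$ and $1/s_K=\sqrt d>d$. Section 3.2 gives three facts about the leading-order wave.

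- (i) $\alpha_K(t)\le1-d$ for $t\le\cos\theta_K-2$, with equality only at the endpoint.
- (ii) $\alpha_K(t)+\alpha_K(-t)\le2-\sqrt d$ for all $t$, and every $\rho_j\le1-\sqrt d$.
- (iii) $\alpha_K(t)+\alpha_K(-2-t)\le2-d$ for all $t$.

For (ii), the sum is piecewise linear, equals $2-1/s_j$ at $t_j$, and is at most $1$ for $|t|\ge\cos\theta_K$. For (iii), equality holds on $[\cos\theta_K-2,t_1]$, and (i) applies elsewhere.

Call a term *negligible* if it is $O(c^{-2d'})$ for some $d'>d$. Take $a_1=-2$, and fix $\gamma$ small. The following terms are negligible:

- the integral of $f(\beta)$ over $t\le T_1$, where $\beta=o(1)$;
- by (i), the integrals of $n_2$ over $t\le t_{K+1}$, and of $n_1=f(\alpha(-2-t))$ over $t\ge t_1+\gamma$;
- by (ii), the products $f(q_{j+1})\chi_j$ in (5.3);
- by (i) and (ii), the boundary terms in (5.3) and the omitted end pieces.

Thus $J_j$ is negligible for $j\ge2$, and

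$$M=\cos\theta\int_{-2}^{b_1}\operatorname{sgn}(\alpha')\,n_1\chi_1\,dt+2\cos\theta\int_{T_1}^{b_1}n_1\,dt+\text{negligible terms}.$$

The first integral is at most $c^{-2d+o(1)}$ by (iii), and so is the second by (i).

For a lower bound, we use $n_1\ge-c^{-2}$, $0\le\chi_1\le1$, and $\alpha'>0$ on $[-2,T_1)$. These give

$$M\ge\cos\theta\int_{T_1}^{b_1}n_1\,dt-\text{negligible terms}.$$

For any small $\gamma'>0$ and large $c$, we have $\alpha(-2-t)\ge1-d-2\gamma'$ on $[T_1,T_1+\gamma']$. Hence $M=c^{-2d+o(1)}$, and (5.2) proves Theorem 2(b).

### 5.4 Intervals of mass ratios

We use the Leray–Schauder continuation principle in the following form (see Browder [1]). Let $X$ be a nonempty closed bounded convex subset of a Banach space. Let $\mathcal T:[R_1,R_2]\times X\to X$ be continuous with relatively compact image. Then the set $\{(R,x):\mathcal T(R,x)=x\}$ has a connected subset that meets both $R=R_1$ and $R=R_2$.

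Our map, on $X=Y\times\mathcal B_{\eta_K}$, satisfies these hypotheses with the amplitude as parameter. Choose $R_1$ so that the laws just proven give a number $\mu_K^+>\mu_K$ with $\mu\ge\mu_K^+$ at every fixed point for $R_1$. Given $\mu^*\in(\mu_K,\mu_K^+)$, choose $R_2>R_1$ so that $\mu<\mu^*$ at every fixed point for $R_2$. The mass ratio is continuous on the connected set, so it takes the value $\mu^*$ there. This completes the proof of Theorem 2. ∎

### 5.5 Other mass ratios

To prove Theorem 3, suppose that such waves exist along a sequence $\eta\to0$. We may assume that $\mu$ converges in $I$.

Let $Z=\sup_{t\le-1}e^{-t}(|\alpha|+|\beta|)$, which is finite. Integrating (2.3) from $-\infty$ gives $|\alpha|+|\beta|\le C\eta Ze^t$ for $t\le-3$. On $[-3,-1]$ the same sum is at most $2$. Hence $Z\le2e^3$, and so $\beta,\beta'=O(\eta)$ for $t\le-L$. The reflected argument gives $\alpha'=O(\eta)$ for $t\ge L$. On $[-1,1]$ we have $n_1,n_2=O(\eta)$.

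Put $p=\alpha(-1)$ and $v=\alpha'(-1)$. Integrating from $-\infty$ once more,

$$v=\int_{-L}^Lf(\beta)\,ds+O(\eta),\qquad p=\int_{-L}^L(1-s)f(\beta)\,ds+O(\eta).$$

Since $f\ge-\eta$, it follows that $v\ge-O(\eta)$ and $(1-L)v-O(\eta)\le p\le(1+L)v+O(\eta)$. Also $p+(1-L)v=\alpha(-L)+O(\eta)\le1+O(\eta)$. We may therefore assume that $p$ and $v$ converge.

If $v\to0$, then $p\to0$, and neither strain ever reaches the layer. The estimate for $Z$ then applies on all of $\mathbb R$ and gives $Z\le C\eta Z$. The wave is zero, which was excluded.

Hence the limiting data have $v>0$ and $p<1$. Apply Lemma 2 with some $b\in(L,1)$ that is not a collision time. The limiting hard motion must have $\alpha'(b)=0$.

Let $J$ be the number of its collisions before $b$. If $J$ is odd, then $\alpha'(b)=-vs_J\ne0$ by (3.1). So $J$ is even, and $\alpha'(b)=vs_{J+1}=0$, while $s_1,\ldots,s_J>0$. This forces $\theta=\pi/(J+1)$. Since $\theta<\pi/3$, the limiting mass ratio is one of the $\mu_K$, contradicting the choice of $I$. ∎

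## 6 Discussion and Conclusions

We have shown that the ripple-free waves predicted formally in [15, 16, 19] have exact counterparts in diatomic lattices with steep forces, including the Toda lattice. The proof needs neither a small mass ratio nor an approximate long-wave solution. At high speed the anti-resonances approach the explicit values (1.2), and Theorem 3 shows that these are the only possible limits in $(0,1)$ for narrow waves.

The force law first appears in the correction to (1.2). For hard-core and Toda forces this correction is positive. A fixed lattice with mass ratio slightly above $\mu_K$ therefore has an exact solitary wave, at a speed that diverges as $\mu\downarrow\mu_K$. For hard-core forces this speed is $c\sim(A_K/(\mu-\mu_K))^{1/2}$.

The speed required by Theorem 1 depends on $K$, so we obtain only finitely many anti-resonances at any one speed, although their number grows without bound for superpolynomial and hard-core forces. We have not proven uniqueness or stability. Nor have we justified the ripple amplitude formula of [15] for the purely quadratic force. It would be valuable to learn whether the present branches can be continued in the speed and in the force until they meet those computed in [5].

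## Appendix A. A Single Collision

We prove Lemma 1. Write $q=q_j$, $z=q_{j+1}$ and $U=U_j$. Let $t^-$ be the entry time. Let $t^+$ be the first later time at which $q$ returns to $1-\eta$, or $z$ reaches $1-\eta$, or $t=t^-+1$.

On $[t^-,t^+]$ we have $q''=-\kappa f(q)+h$, with $h=O(\eta)$ and $f(q),W(q)\ge0$. From $UU'=q'h$ we get $|U'|\le|h|$. Since $W(1-\eta)\le\eta$, this gives $U=u+O(\eta)$. If $u^2\le\kappa$, then $W(q)\le\frac12+O(\eta)<W(1)$, so $q<1$. In either case of the lemma, the penetration depth $w=q-(1-\eta)$ therefore lies in $[0,\eta]$.

As $|q'|\le U$, the impulse $\kappa\int f(q)=\int h-[q']$ is bounded. Integration by parts then gives

$$\int q'^2\,dt=[wq']+\int w\,(\kappa f(q)-h)\,dt=O(\eta).$$

Monotonicity of $f$ gives $W(q)\le\eta+wf(q)$, so $\int W(q)\,dt=O(\eta)$ as well. Hence $\int U^2\,dt=O(\eta)$. Because $U$ is bounded away from zero, $t^+-t^-=O(\eta)$.

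By (2.4), $(z+\cos\theta\,q)''=O(\eta)$. Thus $(z+\cos\theta\,q)'$ and $z$ change by $O(\eta)$, and $z$ does not reach the layer. It follows that $t^+$ is the exit time of $q$. There $q'\le0$ and $|q'|=U+O(\eta)$, so $q'(t^+)=-u+O(\eta)$. The impulse is consequently $\int f(q)\,dt=2u/\kappa+O(\eta)$.

At any zero of $q'$, the quantity $W(q)=U^2/2\kappa$ is bounded away from zero. Then $f(q)\ge(W(q)-\eta)/\eta$ is large, so $q''<0$. The zero is therefore unique. ∎
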